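\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\newpar}{\subsection{}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gr}{\mathrm{gr}}

\title[Finiteness for attractor flows]{Finiteness for attractor flows in integral variations of Hodge structure}
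\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the finiteness conjecture of Denef and Moore for split attractor flows ending at regular attractor points, for every Calabi--Yau threefold and almost every initial point in its moduli space. For one-parameter families, we prove it at every initial point, and with massless constituents allowed. The proof uses a new finiteness theorem for attractor points of bounded entropy, together with the Baily--Borel compactification of the moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\newpar
This paper proves a finiteness theorem for a dynamical system on the moduli space of Calabi--Yau threefolds. The theorem of Cattani, Deligne, and Kaplan \cite{CDK}, and its extension to self-dual classes by Bakker, Grimm, Schnell, and Tsimerman \cite{BGST}, control integral classes that sit at a minimum of their Hodge norm. Here we study the trajectories along which an integral class descends to a minimum of its mass, breaking into summands on the way. Denef and Moore conjectured in 2007 that only finitely many such \emph{split attractor flows} have given initial data \cite[Appendix~C]{DM}. This is the black hole counterpart of the conjecture on flux vacua settled in \cite{BGST}. The difficulty is that neither the summands, nor their number, nor the region visited by the trajectories is bounded in advance.

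\newpar
Consider first a single integral Hodge structure $H$ of weight $3$, polarized by a skew-symmetric form $Q$. The hermitian form
\[
h(v,w)=iQ(v,\bar w)
\]
is positive on $H^{3,0}\oplus H^{1,2}$ and negative on $H^{2,1}\oplus H^{0,3}$. Reversing the second sign gives the Hodge norm $\norm{v}$. The \emph{mass} of a real class $\gamma$ is $m=\norm{\gamma^{3,0}}$, so that
\[
\norm{\gamma}^2=2m^2+2\norm{\gamma^{2,1}}^2 .
\]
A nonzero integral class is an \emph{attractor class} if $\gamma^{2,1}=0$. In a fixed Hodge structure, there are clearly only finitely many attractor classes of bounded mass. But $Q(\gamma,\gamma)=0$, and so, unlike the norm of a self-dual class, the mass is not a topological invariant.

\newpar
Let $X$ be a connected nonsingular quasi-projective variety of dimension $n\geq1$, and $\shH$ a polarized integral variation of Hodge structure of weight $3$ on $X$. We say that $\shH$ has \emph{Calabi--Yau type} if $F^3$ is a line bundle and the connection induces an isomorphism from $T_X$ to $\operatorname{Hom}(F^3,F^2/F^3)$. The rank of $\shH$ is then $2n+2$. The main example is the middle cohomology of a smooth projective family of Calabi--Yau threefolds with bijective Kodaira--Spencer map.

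\begin{theorem}\label{thm:points}
Let $\shH$ have Calabi--Yau type. For each $M>0$, there are only finitely many pairs $(x,\gamma)$ such that $x\in X$ and $\gamma\in\shH_{\ZZ,x}$ is an attractor class of mass at most $M$.
\end{theorem}

\newpar
We now define the flows, following \cite{Denef,KS}. Let $L$ be the complement of the zero section in $F^3$. Its tangent space at a point $\Omega$ is $F^2$, so in a flat frame, the map $\Omega\mapsto\Pi=\Omega+\bar\Omega$ is a local diffeomorphism from $L$ to $H_\RR$. A \emph{state} over $x$ is a pair $(\Omega,\gamma)$, with $\Omega\in L_x$ and $\gamma\in\shH_{\ZZ,x}$, such that $h(\gamma,\Omega)$ is real and positive. We call $\gamma$ the \emph{charge}. Note that $h(\gamma,\Omega)$ is real exactly when $Q(\gamma,\Pi)=0$. The \emph{flow line} of a state is the path $\Omega(t)$ in $L$ defined by
\[
\Pi(t)=\Pi(0)+t\gamma ,
\]
on the largest interval $[0,T)$ on which it exists and $(\Omega(t),\gamma)$ is a state. Classes are always moved by parallel transport. The image in $X$ is a path of steepest descent for the mass of $\gamma$ in the Weil--Petersson metric.

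\begin{definition}
A \emph{flow tree} starting at a state $(\Omega,\gamma)$ is a finite object of one of the following two kinds.
\begin{enumerate}[label=(\alph*)]
\item A \emph{leaf}: the entire flow line, provided that $\liminf_{t\to T}\norm{\gamma^{2,1}}=0$.
\item A segment $[0,t]$ of the flow line, with $0\leq t<T$; a decomposition $\gamma=\gamma'+\gamma''$ with $Q(\gamma',\gamma'')\neq0$, such that $(\Omega(t),\gamma')$ and $(\Omega(t),\gamma'')$ are states; and a flow tree starting at each of these two states.
\end{enumerate}
A triple $(t,\gamma',\gamma'')$ that occurs in (b) is a \emph{splitting} of the flow line, and its mass is that of $\gamma$ at time $t$. A flow tree is \emph{regular} if each leaf converges to a point of $X$; its charge is then an attractor class at that point. A flow tree starting at $(x,\gamma)$ means one starting at the state $(\gamma^{3,0}/m,\gamma)$.
\end{definition}

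The leaves include all flow lines with $T=\infty$, and the flow of a vanishing cycle into a conifold point. The condition $Q(\gamma',\gamma'')\neq0$ prevents a splitting from sliding along the flow line.

\newpar
After a finite \'etale base change, the monodromy of $\shH$ is trivial modulo $3$. We say that the \emph{Hodge bundle is semiample} if, on some projective normal crossing compactification of such a cover, the canonical extension of $F^3$ is semiample. This holds for every family of polarized Calabi--Yau threefolds, by a theorem of Bakker, Filipazzi, Mauri, and Tsimerman \cite[Corollary~1.8]{BFMT}. Here is the main result.

\begin{theorem}\label{thm:main}
Let $\shH$ have Calabi--Yau type and semiample Hodge bundle. Then the following holds for all $x\in X$ outside a set of measure zero. For every $\gamma\in\shH_{\ZZ,x}$ and every $\mu>0$, only finitely many flow trees starting at $(x,\gamma)$ have all their splittings of mass at least $\mu$.
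\end{theorem}

There is no assumption on the number or the masses of the leaves. For regular trees, Theorem~\ref{thm:points} supplies the lower bound $\mu$, and we obtain the statement conjectured by Denef and Moore at almost every point.

\begin{corollary}\label{cor:DM}
Consider a smooth projective family of Calabi--Yau threefolds over $X$ with bijective Kodaira--Spencer map. For almost every $x\in X$ and every $\gamma\in\shH_{\ZZ,x}$, the number of regular flow trees starting at $(x,\gamma)$ is finite.
\end{corollary}

Over a curve, we need neither the exceptional set nor the lower bound.

\begin{theorem}\label{thm:curve}
Let $\shH$ have Calabi--Yau type, with $\dim X=1$. For every $x\in X$ and every $\gamma\in\shH_{\ZZ,x}$, the number of flow trees starting at $(x,\gamma)$ is finite.
\end{theorem}

\newpar
For $n\geq2$, we do not know whether the exceptional set in Theorem~\ref{thm:main} is empty, or whether one can take $\mu=0$. We also do not treat trees with ends that reach the boundary while $\norm{\gamma^{2,1}}$ stays bounded away from zero, as can happen at points of finite monodromy.

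\newpar
The following two examples illustrate the results.

\begin{example}
On a modular curve, let $\shH$ be the symmetric cube of the standard variation of weight $1$. Attractor classes are integral binary cubic forms of the shape $\ell^3+\bar\ell^3$, and the mass is proportional to the fourth root of the discriminant. Theorem~\ref{thm:points} becomes the classical fact that cubic forms of bounded positive discriminant fall into finitely many classes. In general, no invariant like the discriminant is available.
\end{example}

\begin{example}
The mirror quintic family gives a variation of Calabi--Yau type over the complement of the fifth roots of unity in $\CC$. Its split flows were explored numerically in \cite{DGR}. Theorem~\ref{thm:curve} says that any initial data give finitely many, even when the leaves may end at conifold points or run to the large complex structure limit.
\end{example}

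\newpar
Denef and Moore proved a weaker form of their conjecture using the large volume formulas for the periods, with the endpoints confined to a prescribed region \cite[Appendix~C]{DM}. Kontsevich and Soibelman proposed to construct wall-crossing structures from flow trees, under finiteness assumptions \cite{KS}. A version of the conjecture is known for the noncompact threefold local $\mathbb P^2$ \cite{BDLP}; see \cite{LPR} for local $\mathbb P^1\times\mathbb P^1$ and \cite{AB} for quivers. Those arguments use explicit descriptions of the central charge and of the walls. The number of attractor points of bounded mass was estimated heuristically in \cite{DD}.

Section~\ref{sec:BB} concerns the Weil--Petersson distance to the boundary. The local criterion for infinite distance is due to Wang \cite{Wang} over curves, and to Monnee \cite{Monnee} in general, who also bounds length by the mass of an auxiliary charge. We need a version along entire fibers of the Baily--Borel map. The use of periods that are single-valued near such a fiber comes from \cite{BFMT}.

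\newpar
The main step in the proof is Proposition~\ref{prop:walls}. It says that near a boundary point at finite distance, every wall on which a flow line of bounded mass can split passes through that point. Since flow lines are straight, a line aimed at the point cannot cross such a wall on its way there. Two standard devices from analysis appear in the argument: the logarithmic cutoff, and \L ojasiewicz's method for bounding the length of a gradient trajectory.

\section{Background on attractor flows}

\newpar
Flow trees lift uniquely to covering spaces. We therefore assume from now on that the monodromy is trivial modulo $3$. No monodromy transformation then has a nontrivial root of unity as an eigenvalue, and the local monodromy is unipotent. We fix a projective compactification $\Xb$ with simple normal crossing boundary. The letter $C$ denotes a positive constant that may change from line to line.

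Every path in $X$ has a \emph{horizontal lift} to $L$, meaning a path of unit vectors $\omega$ with $\dot\omega\in H^{2,1}$. The Weil--Petersson speed of the path is $\norm{\dot\omega}$. Lengths and volumes refer to this K\"ahler metric. By the Schwarz lemma, it is bounded by a multiple of a complete metric of Poincar\'e type, which has finite volume.

Along a flow line, put $\rho=\norm{\Omega}$ and $\omega=\Omega/\rho$, and let $s$ be the arc length. We have $\dot\Omega=\gamma^{3,0}+\gamma^{2,1}$ and $\gamma^{3,0}=m\omega$, and so
\begin{equation}\label{eq:flow}
\dot\rho=m,\qquad \dot\omega=\frac{\gamma^{2,1}}{\rho},\qquad
\dot m=-\frac{\norm{\gamma^{2,1}}^2}{\rho},\qquad \frac{dm}{ds}=-\norm{\gamma^{2,1}} .
\end{equation}
In particular, $\omega$ is a horizontal lift. Either $\gamma^{2,1}$ never vanishes, or the path in $X$ is constant. At a splitting, the masses of $\gamma'$ and $\gamma''$ add up to that of $\gamma$.

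\newpar
We estimate the initial charge of a tree by cutting the tree at a fixed distance from its root.

\begin{lemma}\label{lem:cut}
Given a flow tree with initial charge $\gamma$ and initial mass $m$, there is a function $\Phi\geq0$ with $\int_0^\infty\Phi(s)\,ds\leq m$ that has the following property. For all but finitely many $s>0$, there are finitely many states $(\Omega_i,\gamma_i)$ on the tree, at arc length at most $s$ from the root, such that
\[
\gamma=\sum_i\gamma_i\qquad\text{and}\qquad\sum_i\norm{\gamma_i}\leq2\bigl(m+\Phi(s)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)$ be the sum of $\norm{\gamma_i^{2,1}}$ over the points of the tree at arc length $s$ from the root. By \eqref{eq:flow}, its integral is the total loss of mass, which is at most $m$. Suppose that no splitting and no end of a leaf is at arc length $s$. Take all points at arc length $s$, and on each leaf that ends earlier, take a point where the $(2,1)$-component of the charge is very small. The charges add up to $\gamma$, the masses $m_i$ add up to at most $m$, and $\norm{\gamma_i}\leq\sqrt2\,(m_i+\norm{\gamma_i^{2,1}})$.
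\end{proof}

Suppose that the parallel transports of a vector $u$, along all paths of length at most $r$ from the root, have norm at most $R$. Choosing $s\leq r$ with $\Phi(s)\leq m/r$, we get
\begin{equation}\label{eq:flux}
\abs{Q(u,\gamma)}\leq2R(1+1/r)\,m .
\end{equation}

\begin{corollary}\label{cor:compact}
Over a compact subset of $X$, every state that admits a flow tree satisfies $\norm{\gamma}\leq Cm$; in particular, its mass is bounded below. A compact segment of a flow line has only finitely many splittings.
\end{corollary}

\begin{proof}
For the first assertion, apply \eqref{eq:flux} to all unit vectors $u$. It leaves finitely many possibilities for $\gamma'$ along a compact segment. Each of them determines $t$, because $Q(\gamma',\Pi(t))=0$ and $Q(\gamma',\gamma)\neq0$.
\end{proof}

\newpar\label{par:measure}
On the universal cover of $X$, identify all fibers of $\shH$ with a fixed $H$. A flow line of charge $\gamma$ determines a point $[\Pi]$ in the $2n$-dimensional real vector space
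\[
\Lambda_\gamma=\gamma^\perp/\RR\gamma .
\]
For fixed $\rho$, states of charge $\gamma$ are parametrized by their position $x$. Since $\dot\rho>0$, the resulting map $x\mapsto[\Pi]$ is a local diffeomorphism. It pulls Lebesgue measure back to a constant multiple of $\rho^{2n}d\vol$. Indeed, $v\mapsto v+\bar v$ is a similarity from $F^2$ to $H_\RR$, and the Hodge norm defines the same volume form as $Q$. Lebesgue measure on $H_\RR$ is therefore proportional to $\rho^{2n+1}d\rho\,d\theta\,d\vol$, where $\theta=\arg h(\gamma,\Omega)$. As $Q(\gamma,\Pi)=2m\rho\sin\theta$, the induced measure on $\gamma^\perp$ is proportional to $\rho^{2n}m^{-1}d\rho\,d\vol$, and $d\rho/m=dt$.

\section{Local results at the boundary}

\newpar
Fix $p\in\Xb$, with coordinates $q_1,\dots,q_n$ centered at $p$ and adapted to the boundary. Write $q_j=\exp(2\pi iz_j)$, with $\operatorname{Re}z_j$ bounded, and put $y_j=\operatorname{Im}z_j$. Let $N_j$ be the logarithm of the monodromy around $q_j=0$. We allow $N_j=0$ when $q_j=0$ is not in the boundary; all estimates extend across such hyperplanes by continuity. In a flat frame, the Hodge filtration is $\exp(zN)F(q)$, where $zN=\sum z_jN_j$ and $F(q)$ is holomorphic. A local generator for the canonical extension $\lambda$ of $F^3$ has the form
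\[
\sigma=\exp(zN)\psi(q),
\]
with $\psi$ holomorphic. Put $F=F(0)$. Let $W^j$ be the weight filtration of $N_1+\dots+N_j$, centered at $0$, and let $W=W^n$. We use the following results of Schmid \cite{Schmid} and of Cattani, Kaplan, and Schmid \cite[(1.15) and (5.21)]{CKS}.
\begin{enumerate}[label=(\Alph*)]
\item For large $y_j$, the nilpotent orbit $\exp(zN)F$ is a polarized variation of Hodge structure. Its invariant distance from $\exp(zN)F(q)$ tends to $0$ as $x\to p$.
\item In the region $y_1\geq\dots\geq y_n\geq y_{n+1}=1$, each $u\in\bigcap_jW^j_{\ell_j}$ satisfies $\norm{u}^2\leq C\prod_j(y_j/y_{j+1})^{\ell_j}$. Applied to endomorphisms, this gives $\norm{N_j}\leq C/y_j$.
\item After shifting weights by $3$, the pair $(W,F)$ is a mixed Hodge structure, polarized by $N=\sum N_j$, and each $N_j$ is a morphism of type $(-1,-1)$.
\end{enumerate}
When using (B), we treat the finitely many orderings of the $y_j$ separately.

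Let $I^{k,l}\subseteq W_{k+l-3}$ be Deligne's splitting. Then $F^3=I^{3,d}$ for a unique integer $d=d(p)$. The only nonzero space of the form $I^{k,0}$ is the line
\[
I^{3-d,0}=N^dF^3=F^{3-d}\cap W_{-d}.
\]
We denote a generator of this line by $e$. It is killed by every $N_j$, and $h(\psi(0),e)\neq0$ by (C). Hence $h(\sigma,e)$ is holomorphic and nonzero near $p$.

\begin{lemma}\label{lem:e}
Near $p$, we have $\norm{e}\leq C\norm{e^{3,0}}$, and $\norm{e}$ is comparable to $\norm{\sigma}^{-1}$. If $d>0$, then $\norm{e}\to0$ as $x\to p$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be minimal with $\psi(0)\in W^j_{\ell_j}$. The real mixed Hodge substructure $W^j_{\ell_j-1}$ has no component of type $(3,d)$, hence none of type $(d,3)$. It is therefore $Q$-orthogonal to $e$, which means that $e\in W^j_{-\ell_j}$. By (B), both $\norm{e}\norm{\psi(0)}$ and the operator norm of $\exp(zN)$ are bounded. In the nilpotent orbit, the $(3,0)$-component of $e$ thus has norm
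\[
\frac{\abs{h(\psi(0),e)}}{\norm{\exp(zN)\psi(0)}}\geq\frac{\norm{e}}{C}.
\]
By (A), such a bound also holds for $\shH$, where $\norm{e^{3,0}}=\abs{h(\sigma,e)}/\norm{\sigma}$. Finally, $e$ lies in every $W^j_0$ and in $W_{-d}$, so $\norm{e}^2\leq Cy_n^{-d}$.
\end{proof}

\newpar
Integrality keeps even approximate attractor classes away from the points with $d>0$.

\begin{proposition}\label{prop:infinite}
Let $x_k\to p$, and let $\gamma_k$ be nonzero integral classes at $x_k$ of bounded norm, with $\norm{\gamma_k^{2,1}}/\norm{\gamma_k}\to0$. Then $d(p)=0$.
\end{proposition}

\begin{proof}
We drop the index $k$. The number $Q(N_j\gamma,\gamma)$ is rational with bounded denominator, and is $O(1/y_j)$. It is therefore eventually zero. By (A), we can write $\gamma=v+\bar v+o(\norm{v})$, where $v$ is a multiple of $\exp(zN)\psi(0)$ and norms are taken in the nilpotent orbit.

Suppose that $d>0$. The function $f(y)=\norm{\exp(zN)\psi(0)}^2$ is a polynomial in $y$ of degree at most $3$, and it tends to infinity along our sequence by Lemma~\ref{lem:e}. It is log-concave for large $y_j$, because $-\log f$ is plurisubharmonic in $z$. Fix a point $a$ with large coordinates, and put
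\[
\varphi(s)=f\bigl(a+s(y-a)\bigr)/f(y).
\]
A positive log-concave polynomial on $[0,\infty)$ is nondecreasing. Thus a subsequence of the $\varphi$ converges to a polynomial with values $0$ at $s=0$ and $1$ at $s=1$. We have $1\leq\varphi(s)\leq\exp(\varphi'(1)(s-1))$ for $s\geq1$, and the limit is not constant. Hence $\varphi'(1)$ stays away from $0$ along this subsequence.

The operator $N'=\sum(y_j-a_j)N_j$ has bounded norm. Transversality gives $Q(N'v,v)=0$, and differentiating $f$ gives $2Q(N'v,\bar v)=-\varphi'(1)\norm{v}^2$. Therefore
\[
0=Q(N'\gamma,\gamma)=-\bigl(\varphi'(1)+o(1)\bigr)\norm{v}^2,
\]
which is a contradiction.
\end{proof}

\newpar\label{par:finite}
Now suppose that $d=0$. Apart from $I^{3,0}$ and $I^{0,3}$, only the $I^{k,l}$ with $1\leq k,l\leq2$ can be nonzero. Hence
\[
F^2\cap W_{-1}=0,\quad F^2+W_0=H_\CC,\quad N_jH_\CC\subseteq W_{-1}=W_0^\perp,\quad N_jW_0=0.
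\]
Put $K_j=\bigcap_{i<j}\ker N_i$, so that $K_{n+1}=W_0$. By (B),
\begin{equation}\label{eq:norms}
\norm{u}^2\leq Cy_j\ \text{ for }u\in K_j,\qquad \norm{u}\to0\ \text{ for }u\in W_{-1}.
\end{equation}
On $q_j=0$, transversality gives $N_j\psi(q)\in F^2(q)\cap W_{-1}=0$. Setting the variables equal to zero one at a time, we can therefore write
\begin{equation}\label{eq:sigma}
\sigma=\psi(0)+\psi_1+\dots+\psi_n+\nu,\qquad \psi_j\in K_j,\quad\psi_j=O(q_j),
\end{equation}
where $\nu=\sum z_jN_j\psi(q)$ lies in $W_{-1}$ and tends to $0$. So $\sigma-\psi(0)$ tends to $0$, both in the flat frame and in the Hodge norm. Nothing in this paragraph uses the assumption on $T_X$.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Suppose that there is a sequence of distinct such pairs $(x_k,\gamma_k)$, with $x_k\to p$. By Proposition~\ref{prop:infinite}, $d(p)=0$. We have $\gamma_k=2\operatorname{Re}(c_k\sigma(x_k))$ with $c_k$ bounded, so the $\gamma_k$ are bounded in the flat frame by \eqref{eq:sigma}. We may assume that they all equal $\gamma$. On a bounded sector, $\sigma$ is definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$ \cite{vdDM}, and hence so is the set where $\gamma$ is an attractor class. This set is discrete, because $\Omega=\gamma^{3,0}$ solves the equation $\Pi=\gamma$ there, and $\Pi$ is a local diffeomorphism. It is therefore finite, a contradiction.
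\end{proof}

\newpar
We need two finer estimates at points with $d=0$. The first says that a short lattice vector has exponentially small mass.

\begin{lemma}\label{lem:exp}
Suppose that $d(p)=0$, and fix $v\in H_\RR$. If $x$ is close to $p$, and $w\in v+H_\ZZ$ is nonzero and has sufficiently small norm at $x$, then $\norm{w^{3,0}}\leq C\exp(-1/\norm{w})$.
\end{lemma}

\begin{proof}
For $u$ in an integral basis of $K_j$, the number $Q(w,u)$ lies in a fixed coset of $\ZZ$ and is $O(\norm{w}\sqrt{y_j})$. Thus $Q(w,K_j)=0$ whenever $y_j\leq1/\norm{w}$, which includes $j=n+1$. By \eqref{eq:sigma}, $\abs{Q(w,\sigma)}$ is at most the sum of $C\sqrt{y_j}\exp(-2\pi y_j)$ over the remaining indices.
\end{proof}

\newpar
The second estimate says that the chord from $\psi(0)$ to $\sigma$ is asymptotically tangent to $L$, even in the Hodge norm.

\begin{proposition}\label{prop:cone}
Suppose that $d(p)=0$, and normalize $e$ by $h(e,e)=1$. As $x\to p$,
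\[
\norm{e^{2,1}}\to0,\qquad\norm{e^{1,2}}=o\bigl(\norm{e^{2,1}}\bigr),\qquad\norm{e^{0,3}}=o\bigl(\norm{e^{2,1}}^2\bigr).
\]
\end{proposition}

\begin{proof}
Normalize $\sigma$ by $h(\sigma,e)=1$, so that $\psi(0)=e$. The vector $\xi=\sigma-e$ satisfies $\norm{\xi}\to0$. From $h(\xi,\sigma)=h(\xi,\xi)$, we get $\norm{\xi^{3,0}}=O(\norm{\xi}^2)$. The other components of $\xi$ are those of $-e$. It is therefore enough to prove, along sequences with $\xi\neq0$, that
\begin{equation}\label{eq:cone}
\norm{\xi\bmod F^2_x}=o(\norm{\xi})\qquad\text{and}\qquad Q(\sigma,e)=o(\norm{\xi}^2).
\end{equation}
Now $\xi$ is a holomorphic section of the canonical extension. Principalize the ideal of its coefficients, keeping normal crossings with the boundary, and pass to a convergent subsequence upstairs. At the new limit point, $d=0$ because $\norm{\sigma}$ is bounded, and so \S\ref{par:finite} applies. In the new coordinates,
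\[
\xi=q^\alpha\exp(zN)\eta(q),\qquad\eta(0)\neq0,
\]
with $\eta$ holomorphic and some $\alpha_j>0$. Applying $q_j\partial/\partial q_j$, we find that
\[
\alpha_j\eta+\eta'\in F^2(q),\qquad\text{where}\quad\eta'=\frac{N_j\eta}{2\pi i}+q_j\frac{\partial\eta}{\partial q_j}.
\]
If $\eta(0)$ were in $W_{-1}$, we would get $\eta'(0)=0$ and $\eta(0)\in F^2\cap W_{-1}=0$. Hence $Q(u,\eta(0))\neq0$ for some $u\in W_0$. As $Q(u,\xi)=q^\alpha Q(u,\eta)$ and $\norm{u}$ is bounded,
\[
\abs{q^\alpha}\leq C\norm{\xi}.
\]
If $\eta(0)\notin W_0$, we can take $u\in W_{-1}$, and then even $\abs{q^\alpha}=o(\norm{\xi})$.

Since $\eta(0)\in F^2+W_{-1}$ and $F^2+W_0=H_\CC$, we have $\eta(q)\equiv u(q)$ modulo $F^2(q)$, for a holomorphic function $u(q)\in W_0$ with $u(0)\in W_{-1}$. Then $\xi\equiv q^\alpha u(q)$ modulo $F^2_x$, and $\norm{u(q)}\to0$ by \eqref{eq:norms}. This proves the first half of \eqref{eq:cone}.

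The holomorphic function $G=Q(\sigma,e)$ vanishes on $q_j=0$. Since $Q(F^2_x,\sigma)=0$,
\[
q_j\frac{\partial G}{\partial q_j}=-Q\Bigl(q_j\frac{\partial\sigma}{\partial q_j},\xi\Bigr)=-q^{2\alpha}Q(\eta',\eta).
\]
Thus $G=O(\abs{q^\alpha}^2)$, which is enough when $\eta(0)\notin W_0$. When $\eta(0)\in W_0$, we have $\eta'(0)=0$, and so $G=o(\abs{q^\alpha}^2)$.
\end{proof}

\section{Paths of finite length}\label{sec:BB}

\newpar
In this section and the next, $\lambda$ is semiample. Let $\pi\colon\Xb\to Y$ be the associated morphism with connected fibers onto a normal projective variety, so that some power $\lambda^k$ is the pullback of an ample line bundle.

Consider a connected open stratum $D$ of the normal crossing stratification of $\Xb$, and let $N$ be the sum of the monodromy logarithms around it. The integer $d$ is constant on $D$. The primitive part of $\gr^W_d$ is a polarized variation of Hodge structure on $D$, whose smallest Hodge subbundle is $\lambda$, with metric $\abs{h(\sigma,N^d\sigma)}$. The curvature form $\kappa_D$ of this metric is semipositive. Near the boundary of $D$, the metric and its inverse grow at most like powers of logarithms in a generator of $\lambda$, and integrals of powers of $\kappa_D$ over subvarieties compute the intersection numbers of $\lambda$. For these facts, see \cite{CK}, \cite[\S5]{Kollar}, and \cite[\S5]{FF}.

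A tangent vector is null for $\kappa_D$ exactly when the Higgs field, which is algebraic, kills $\lambda$ in that direction. The line $\CC e=N^d\lambda$ is then stationary modulo $W_{-d-1}$. It is in fact stationary, by transversality and because $F^{2-d}\cap W_{-d-1}=I^{2-d,0}=0$.

\begin{proposition}\label{prop:fiber}
Let $P$ be a fiber of $\pi$. Then $d$ is constant on $P$. Moreover, for some neighborhood $U$ of $P$, there is a single-valued flat section $e$ on $U\cap X$ that generates $I^{3-d,0}$ at every point of $P$.
\end{proposition}

\begin{proof}
Near $P$, choose $\sigma$ so that $\sigma^k$ is the pullback of a fixed local generator on $Y$. This determines $\sigma$ up to roots of unity. For $p\in P$, let $e_p$ be the generator of $I^{3-d,0}$ for which $h(\sigma,e_p)$ equals $1$ at $p$.

Let $Z\subseteq P$ be an irreducible curve, whose generic point lies in a stratum $D$. Since $\lambda$ has degree $0$ on $Z$, the form $\kappa_D$ vanishes on $Z\cap D$. Locally we can therefore write $N^d\sigma=\phi e'$, with $e'$ flat and $\phi$ holomorphic. The function $\log\abs{h(\sigma,N^d\sigma)}$ is harmonic on $Z\cap D$, with sublogarithmic growth at the punctures, and hence constant. It differs from $\log\abs{\phi}^2$ by a constant, so $\phi$ is constant. Thus $e_p$ is locally constant on $Z\cap D$.

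Now take a branch of $Z$ at a point $p\notin D$. Its monodromy is $\exp N'$, where $N'$ is a positive combination of the additional $N_j$ at $p$. It preserves $\CC e'$, and so $N'e'=0$. The weight filtration $W$ at $p$ is the weight filtration of $N'$ relative to $W(N)$ \cite[Theorem~3.3]{CK}; therefore $e'\in\ker N'\cap W(N)_{-d}\subseteq W_{-d}$. Along the branch, the vector $\exp(-\sum z_jN_j)e'$ lies in $F^{3-d}(q)$, and converges to $\exp(-\sum c_jN_j)e'$ for certain constants $c_j$. The limit is a nonzero element of $F^{3-d}\cap W_{-d}=I^{3-d,0}$. It follows that $d(p)=d$ and $e'\in\CC e_p$. By continuity of $h(\sigma,e')$, the vector $e_p$ is locally constant along all of $Z$.

Consequently, $e_p$ is locally constant on the intersection of $P$ with each stratum. Every local component of such an intersection, near a point of its closure, contains a punctured branch of an algebraic curve through that point. So $d$ and $e_p$ are locally constant on $P$. The lines $\CC e_p$ therefore extend to a rank one local subsystem on some $U\cap X$, whose monodromy is given by roots of unity. Our assumption on the monodromy forces it to be trivial.
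\end{proof}

\newpar
We say that $b\in Y$ is \emph{at finite distance} if $d=0$ on $\pi^{-1}(b)$. Fix a distance function on the compact space $Y$.

\begin{proposition}\label{prop:uniform}
The map $\pi\colon X\to Y$ is uniformly continuous for the Weil--Petersson metric. The image of any path of finite length converges to a point at finite distance.
\end{proposition}

\begin{proof}
Let $\shS$ be the sheaf on $\Xb$ of single-valued flat sections $u$ for which $\norm{u}\norm{\sigma}$ is locally bounded. By Lemma~\ref{lem:e}, the condition near a given point is $\norm{u}\leq C\norm{e}$. Varying the coordinates along a stratum changes the norms of flat sections by bounded factors, by the Schwarz lemma. So $\shS$ is locally constant on each stratum, and $\pi_*\shS$ is constructible.

By noetherian induction, $Y$ has a finite algebraic stratification, satisfying the frontier condition, such that each stratum $\Sigma$ is smooth and has two properties:
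\begin{enumerate}[label=(\alph*)]
\item The sheaf $\pi_*\shS$ is locally constant on $\Sigma$.
\item Some stratum $D$ of $\Xb$ contains a smooth subvariety $Z$ that is \'etale and surjective over $\Sigma$, and on which $\kappa_D$ is positive definite.
\end{enumerate}
To arrange (b), choose $Z$ generically finite over $\Sigma$. Then $\int_Z\kappa_D^{\dim Z}>0$, so $\kappa_D$ is definite on a nonempty Zariski-open subset of $Z$, and we shrink $\Sigma$ accordingly.

Let $b\in\Sigma$, and let $e$ be as in Proposition~\ref{prop:fiber}. For $u\in(\pi_*\shS)_b$, the function
\[
f_u=h(\sigma,u)/h(\sigma,e)
\]
is holomorphic near $\pi^{-1}(b)$, and so it descends to a neighborhood of $b$. Computing with a horizontal lift in place of $\sigma$, we find that
\begin{equation}\label{eq:lip}
\abs{df_u}\leq\bigl(\norm{u}+\abs{f_u}\norm{e}\bigr)/\norm{e^{3,0}}\leq C .
\end{equation}
These functions immerse $\Sigma$ at $b$. Indeed, let $p\in Z$ lie over $b$, and normalize $h(\sigma,e)=1$. By (a) and Proposition~\ref{prop:fiber}, the function $N^d\sigma$ on $Z$ takes values in $(\pi_*\shS)_b$ near $p$. If a tangent vector $\partial\in T_pZ$ kills every $f_u$, then
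\[
h(\partial\sigma,N^d\sigma)=h(\partial\sigma,N^d\partial\sigma)=0 .
\]
Thus $\partial$ is null for $\kappa_D$, and hence zero.

Suppose now that there are paths in $X$ whose lengths tend to $0$, but whose images have diameter bounded below. A subsequence of the images has a Hausdorff limit $K\subseteq Y$. Choose $b\in K$ in a stratum $\Sigma$ of largest possible dimension, and a small closed neighborhood $B$ of $b$, such that $K\cap B\subseteq\Sigma$ and the $f_u$ separate the points of $\Sigma\cap B$. Our paths contain subpaths over $B$ that run from near $b$ to the boundary of $B$. By \eqref{eq:lip}, we obtain a point $b'\in K\cap\partial B$ with $f_u(b')=f_u(b)$ for all $u$. This is a contradiction, and so $\pi$ is uniformly continuous.

The image of a path of finite length therefore converges to some $b\in Y$. Near $\pi^{-1}(b)$, the gradient of $\log\norm{e^{3,0}}$ has norm at most $\norm{e}/\norm{e^{3,0}}\leq C$. Hence $\norm{e}$ is bounded below along the path, and $d=0$ by Lemma~\ref{lem:e}.
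\end{proof}

\section{Proof of the main theorem}

\newpar\label{par:notation}
Let $b\in Y$ be at finite distance, and put $P=\pi^{-1}(b)$. Let $A$ be the space of rational flat sections that are single-valued near $P$, and let $V=A^\perp$. The section $e\in A_\CC$, normalized by $h(e,e)=1$, is unique up to a phase. Put
\[
g=\norm{e^{3,0}}^2-1=\norm{e^{2,1}}^2-\norm{e^{1,2}}^2+\norm{e^{0,3}}^2 .
\]
By \eqref{eq:norms} and Proposition~\ref{prop:cone}, $P$ has a neighborhood $U$ on which the sections in $A$ are single-valued and bounded, and on which
\begin{equation}\label{eq:g}
0\leq g\leq1,\qquad\norm{e-e^{3,0}}\leq2\sqrt g,\qquad\norm{e^{0,3}}\leq g/8 .
\end{equation}
By Proposition~\ref{prop:uniform}, there are $r>0$ and a smaller neighborhood $U'$, such that paths of length at most $r$ starting in $U'$ remain in $U$.

\begin{lemma}\label{lem:lift}
Let $\omega$ be a horizontal lift of a path in $U\cap X$. If $\norm{\omega-e}\leq\delta$ at one point, then $\norm{\omega-e}\leq C(\delta+s)$ at arc length $s$ from that point.
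\end{lemma}

\begin{proof}
Write $e^{3,0}=c\,\omega$, so that $c=h(e,\omega)$ and $\abs{c}^2=1+g$. Then $\abs{dc/ds}\leq\norm{e^{2,1}}\leq2\sqrt g$, so both $c$ and $\sqrt g$ are Lipschitz in $s$. At the initial point, $\abs{c-1}$ and $\sqrt g$ are at most $\delta$. Now use $\norm{\omega-e}\leq\abs{c-1}+2\sqrt g$.
\end{proof}

\newpar
We can now show that nearby walls pass through the point $e+\bar e$.

\begin{proposition}\label{prop:walls}
For every $M>0$, there is some $\varepsilon>0$ with the following property. Let $(\Omega,\beta)$ be a state over $U'$, of mass $m\leq M$, that admits a flow tree.
\begin{enumerate}[label=(\alph*)]
\item If $m\leq\varepsilon$, then $\beta\in V$.
\item If $\norm{\omega-e}\leq\varepsilon$, then $Q(\beta,e+\bar e)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u$ in an integral basis of $A$, the integer $Q(u,\beta)$ is $O(m)$ by \eqref{eq:flux}. This proves (a). It also shows that $Q(\beta,e+\bar e)$ belongs to a finite set depending only on $M$. For (b), it is therefore enough to bound this number by a quantity that tends to $0$ with $\varepsilon$.

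Apply Lemma~\ref{lem:cut} to the tree. Since $\int\Phi\leq M$, there is an admissible value $s\in[\varepsilon,\sqrt\varepsilon]$ with $s\Phi(s)\leq3M/\log(1/\varepsilon)$. For small $\varepsilon$, the part of the tree up to arc length $s$ lies over $U$. The resulting states $(\Omega_i,\beta_i)$ satisfy $Q(\beta_i,\omega_i+\bar\omega_i)=0$, and $\norm{\omega_i-e}\leq Cs$ by Lemma~\ref{lem:lift}. Therefore
\[
\abs{Q(\beta,e+\bar e)}\leq2\sum_i\norm{\beta_i}\norm{\omega_i-e}\leq Cs\bigl(M+\Phi(s)\bigr)\leq\frac{C}{\log(1/\varepsilon)}.\qedhere
\]
\end{proof}

\newpar
A \emph{branch} is either a flow line, or an infinite chain of segments, in which the $j$-th segment has charge $\gamma_j$ and ends in a splitting $\gamma_j=\gamma_{j+1}+\beta_j$. We parametrize a branch by the total time $t\in[0,T)$, and write $\gamma$ for the current charge. In an infinite chain, the masses of the $\beta_j$ are summable, so by Corollary~\ref{cor:compact} only finitely many splittings happen at any one time. The mass is nonincreasing along a branch. We call the branch \emph{massive} if $m_T=\lim_{t\to T}m$ is positive.

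\begin{proposition}\label{prop:limit}
A massive branch has finite length, and hence converges to a point $b\in Y$ at finite distance. In the notation of \S\ref{par:notation}, the phase of $e$ can be chosen so that $\norm{\omega-e}\to0$. Sufficiently far along the branch, we have $\beta_j\in V$ and $h(\gamma,e)=m_T$, and moreover:
\begin{enumerate}[label=(\alph*)]
\item If $T<\infty$ and $\rho_T=\lim\rho$, then $w=\Pi+(T-t)\gamma-\rho_T(e+\bar e)$ lies in $V_\RR$.
\item If $T=\infty$, then $w=\gamma-m_T(e+\bar e)$ lies in $V_\RR$, and $Q(w,\Pi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:flow}, the integral $\int_0^T\norm{\gamma^{2,1}}^2dt/\rho$ is finite. If $T<\infty$, the length is then finite by the Cauchy--Schwarz inequality.

Suppose that $T=\infty$. As $\rho$ grows at most linearly, there are times $t_k\to\infty$ at which $\norm{\gamma^{2,1}}\to0$ and $x(t_k)\to p$. By Proposition~\ref{prop:infinite}, the point $b=\pi(p)$ is at finite distance. At these times $\norm{\gamma}$ is bounded, so $h(\gamma,e)$ lies in a finite set, while $\abs{h(\gamma,e)}\to m_T$. Hence $\abs{h(\gamma,e)}=m_T$ at time $t_k$, for large $k$. By Proposition~\ref{prop:walls}(a), this equality persists as long as the branch stays over $U'$. Expanding $h(\gamma,e)$ into Hodge components and using \eqref{eq:g}, we get
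\[
m_T\geq m\sqrt{1+g}-\frac{mg}8-4\norm{\gamma^{2,1}}\sqrt g
\geq m+\frac{mg}4-4\norm{\gamma^{2,1}}\sqrt g
\geq m-\frac{16}{m}\norm{\gamma^{2,1}}^2 .
\]
This is an inequality of \L ojasiewicz type:
\begin{equation}\label{eq:Loj}
m-m_T\leq C\norm{\gamma^{2,1}}^2 .
\end{equation}
Since $dm/ds=-\norm{\gamma^{2,1}}$, the length traveled after time $t_k$, before leaving $U'$, is at most $C\sqrt{m(t_k)-m_T}$. For large $k$, this is too short to leave $U'$, by Proposition~\ref{prop:uniform}. So the length is finite, and \eqref{eq:Loj} holds for all large $t$.

In both cases, Proposition~\ref{prop:walls}(a) shows that $\gamma$ is eventually constant modulo $V$. The function $h(e,\omega)$ is Lipschitz in arc length, and $g\to0$. After changing the phase of $e$, we thus have $\norm{\omega-e}\to0$. Lemma~\ref{lem:lift}, applied from the far end, gives $\norm{\omega-e}\leq C\ell$, where $\ell$ is the remaining length. As $\int\norm{\gamma}\,ds$ is finite, $\liminf\ell\norm{\gamma}=0$. From $h(\gamma,\omega)=m$, we conclude that $h(\gamma,e)=m_T$.

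For (a), let $u\in A$. The function $Q(u,\Pi(t))$ is eventually affine with slope $Q(u,\gamma)$, and it converges to $\rho_TQ(u,e+\bar e)$. Thus $Q(u,w)=0$.

For (b), combine \eqref{eq:flow} and \eqref{eq:Loj} to get $m-m_T=O(t^{-2a})$ for some $a>0$. Then $\ell$ and $\norm{\omega-e}$ are $O(t^{-a})$. Integrating \eqref{eq:flow} over $[t,2t]$, we find an unbounded sequence of times at which $\norm{\gamma^{2,1}}=O(t^{-a})$, and hence $\norm{w}=O(t^{-a})$. For $u\in A$, the number $Q(u,w)$ is eventually constant, so $w\in V_\RR$. The function
\[
Q(w,\Pi)=-m_TQ(e+\bar e,\Pi)
\]
is also eventually constant, because $h(\gamma,e)$ is real. Along a subsequence of our times that converges in $\Xb$, Lemma~\ref{lem:exp} bounds it by $2\rho\norm{w^{3,0}}\leq Ct\exp(-t^a/C)$. It is therefore zero.
\end{proof}

\newpar
Convergence in the Hodge norm does not by itself imply that $w=0$, because the branch might wind around the boundary. This is where we discard a set of measure zero. Let $\shB\subseteq H_\CC$ be the set of generators of the limiting lines $F^3$, at all points of $\Xb$ with $d=0$, and on all sheets of the universal cover.

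\begin{lemma}\label{lem:strata}
Let $A\subseteq H_\QQ$ be any subspace, and $V=A^\perp$. Then $\shB\cap A_\CC$ is a countable union of $\CC^*$-invariant complex submanifolds, each of which is immersed into $A_\RR/(A\cap V)_\RR$ by the map $v\mapsto v+\bar v$.
\end{lemma}

\begin{proof}
Locally on a stratum with $d=0$, the limiting line is given by a holomorphic map $[\psi]$ to $\mathbb P(H_\CC)$. Decompose the preimage of $\mathbb P(A_\CC)$ into countably many small manifolds on which this map has constant rank, and take the cones over their images. The tangent space to such a cone at $v$ lies in $F^2\cap W_0\cong F^2\gr^W_0$. There $h$ is nondegenerate with exactly one positive eigenvalue. Since the tangent space contains the positive vector $v$, the restriction of $h$ to it is nondegenerate. So is the form $Q(u+\bar u,u'+\bar u')=2\operatorname{Im}h(u,u')$. As $A\cap V$ is the radical of $Q$ on $A$, the assertion follows.
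\end{proof}

Fix a nonzero $\gamma\in H_\ZZ$. We call a point of $\Lambda_\gamma$ \emph{exceptional} if one of the following holds, for some subspace $A\subseteq H_\QQ$, with $V=A^\perp$.
\begin{enumerate}[label=(E\arabic*)]
\item It is $Q$-orthogonal to a vector $w\in\gamma^\perp\setminus\RR\gamma$ that is either rational, or of the form $w=\gamma-v-\bar v\in V_\RR$ with $v\in\shB\cap A_\CC$.
\item We have $\gamma\notin A+V$, and the point is represented by $v+\bar v+w$, where $v\in\shB\cap A_\CC$, $h(\gamma,v)>0$, and $w\in V_\RR\cap\gamma^\perp$.
\item It comes from a massive flow line with $T<\infty$, whose charge $\gamma$ is single-valued near the fiber of $\pi$ over the limit point.
\end{enumerate}

\begin{lemma}\label{lem:null}
The exceptional points have measure zero in $\Lambda_\gamma$.
\end{lemma}

\begin{proof}
There are countably many choices for $A$. By Lemma~\ref{lem:strata}, (E1) describes countably many hyperplanes. In (E2), we have $A\cap V\neq0$, so the manifolds in Lemma~\ref{lem:strata} have real dimension at most $\dim A-1$. They are $\CC^*$-invariant, so the condition $h(\gamma,v)>0$ lowers the dimension by one. Since $\gamma\notin A$, the vector $w$ varies in dimension $\dim V-1$. The total is at most $\dim A+\dim V-3=2n-1$.

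A flow line as in (E3) leaves every compact subset of $X$; otherwise it would converge in $L$ and could be continued. By countability, we may fix an open set $U$, a bounded single-valued flat section $\gamma$ on $U\cap X$, and positive rational numbers $\rho_0,\rho_1,\mu$. We consider the flow lines that, from the moment when $\rho=\rho_0$, stay over $U$, satisfy $\rho\leq\rho_1$ and $m\geq\mu$, and leave every compact subset of $X$. By \S\ref{par:measure}, it is enough to show that any Borel set $B$ of their starting points, relatively compact in $X$, has volume zero.

Let $\chi$ be a compactly supported Lipschitz function on $X$ that equals $1$ on $B$. Along each of our flow lines, $ds/d\rho=\norm{\gamma^{2,1}}/(m\rho)$ is bounded, and so $1\leq C\int\abs{d\chi}\,d\rho$. The flow from $\rho_0$ to $\rho$ is injective where it is defined, because $\gamma$ is single-valued. It multiplies volumes by $(\rho_0/\rho)^{2n}$, by \S\ref{par:measure}. Integrating over $B$ gives
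\[
\vol(B)\leq C\int_X\abs{d\chi}\,d\vol\leq C\Bigl(\int_Xi\partial\chi\wedge\bar\partial\chi\wedge\kappa_X^{n-1}\Bigr)^{1/2},
\]
since $\kappa_X$ is a multiple of the Weil--Petersson form. In the last integral, we may replace $\kappa_X$ by a complete metric of Poincar\'e type. This metric has finite volume, and we can make the gradient of $\chi$ with respect to it uniformly as small as we like. Hence $\vol(B)=0$.
\end{proof}

\begin{proposition}\label{prop:generic}
A massive branch without exceptional segments is a single flow line, with $T=\infty$ and $\gamma=m_T(e+\bar e)$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:limit}, far along the branch. In both cases, $Q(\gamma,e+\bar e)=0$, and so $w\in\gamma^\perp$.

Suppose that $T<\infty$. Since (E2) fails, $\gamma\equiv u$ modulo $V$ for some $u\in A$. We have $u\neq0$, because $h(u,e)=m_T$. Also $Q(u,\gamma)=0$, and
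\[
Q(u,\Pi)=\rho_TQ(u,e+\bar e)=\rho_TQ(\gamma,e+\bar e)=0 .
\]
Since (E1) fails, $u$ is a multiple of $\gamma$, and so $\gamma\in A$. For a flow line, this is (E3). For an infinite chain, it gives $Q(\gamma_j,\beta_j)=0$, contrary to the definition of a splitting.

Hence $T=\infty$. The vector $w$ is not a nonzero multiple of $\gamma$, because $h(w,e)=0$. Since $Q(w,\Pi)=0$ and (E1) fails, $w=0$. In particular, the charge is eventually constant, so the branch is not an infinite chain.
\end{proof}

\newpar
The main theorem now follows by an argument in the style of K\"onig's lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q(\gamma,\gamma')\neq0$, then $\gamma^\perp\cap\gamma'^\perp$ maps isomorphically to both $\Lambda_\gamma$ and $\Lambda_{\gamma'}$. The resulting linear isomorphism $\Lambda_\gamma\cong\Lambda_{\gamma'}$ describes how $[\Pi]$ changes at a splitting. There are countably many finite sequences of charges. By Lemma~\ref{lem:null} and \S\ref{par:measure}, almost every $x\in X$ therefore has the property that no flow tree starting over $x$ contains an exceptional segment. Fix such a point.

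A flow line that occurs in one of these trees has finitely many splittings of mass at least $\mu$. If $m_T<\mu$, this follows from Corollary~\ref{cor:compact}. Otherwise, $\gamma=m_T(e+\bar e)$ by Proposition~\ref{prop:generic}, and $\norm{\omega-e}\to0$. A sufficiently late splitting would then have $Q(\gamma',\gamma)=0$ by Proposition~\ref{prop:walls}(b), which is impossible. So Corollary~\ref{cor:compact} applies again.

Suppose that infinitely many of the trees in the theorem start at $(x,\gamma)$. Then infinitely many have the same first splitting, and one of the two resulting states is again the start of infinitely many such trees. Repeating this, we get an infinite chain of segments with $m_T\geq\mu$. This contradicts Proposition~\ref{prop:generic}.
\end{proof}

\section{Additional results}

\newpar
We first deduce the statement about regular trees.

\begin{proof}[Proof of Corollary~\ref{cor:DM}]
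By \cite[Corollary~1.8]{BFMT}, a power of $\lambda$ is the pullback of an ample line bundle on a projective compactification of the moduli space, so $\lambda$ is semiample. By Theorem~\ref{thm:points}, the masses of all attractor classes are bounded below by some $\mu>0$. Mass decreases along flow lines and is additive at splittings. Hence every splitting in a regular tree has mass at least $\mu$, and Theorem~\ref{thm:main} applies.
\end{proof}

The same argument shows, for every initial point, that a regular tree of initial mass $m$ has at most $m/\mu$ leaves, and that their endpoints lie in a finite subset of $X$ depending only on $m$.

\newpar
Over a curve, the winding and the light splittings can both be controlled directly.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The line bundle $\lambda$ has positive degree, so it is ample and $Y=\Xb$. At a point with $d=0$, we have $A=\ker N$ and $V=\operatorname{im}N$, and $\dim V\leq1$ because $h^{2,1}=1$. By the last paragraph of the proof of Theorem~\ref{thm:main}, it is enough to establish three facts.

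\emph{The masses of all splittings are bounded below.} Otherwise, there are splittings with mass tending to $0$, at points that converge to some $p\in\Xb$. If $d(p)=0$, then eventually $\gamma',\gamma''\in V$ by Proposition~\ref{prop:walls}(a), and so $Q(\gamma',\gamma'')=0$. If $d(p)>0$, then $\norm{\sigma}^2$ is a polynomial of degree $d$ in $y$, up to terms that decay exponentially with their derivatives. The Weil--Petersson metric is then comparable to the Poincar\'e metric near $p$, as in \cite{Wang}. So Hodge norms change by bounded factors along paths of length at most $1$. By \eqref{eq:flux}, both $\norm{\gamma'}$ and $\norm{\gamma''}$ tend to $0$, and the integer $Q(\gamma',\gamma'')$ again vanishes. Either way, we have a contradiction.

\emph{There is no massive infinite chain.} By Proposition~\ref{prop:limit}, the $\beta_j$ would eventually be nonzero multiples of a generator $\delta$ of $V$. Then $Q(\delta,\gamma_j)$ is a nonzero constant. Thus $Q(\delta,\Pi(t))$ is a nonconstant affine function that vanishes at infinitely many times, which is absurd.

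\emph{A massive flow line has finitely many splittings.} We claim that $w=0$ in Proposition~\ref{prop:limit}. This is clear if $V=0$. If $V=\QQ\delta$, normalize $\sigma$ by $\psi(0)=e$, and write $\omega=c\,\sigma$, so that $c\to1$. The holomorphic function $Q(\delta,\sigma)$ vanishes at $q=0$, but not identically, because $\Pi$ is an open map. The function
\[
Q(\delta,\Pi)=2\rho\operatorname{Re}\bigl(c\,Q(\delta,\sigma)\bigr)
\]
is affine in $t$, so it changes sign at most once. Therefore $\arg q$ is bounded along the flow line. By \eqref{eq:sigma}, $\Pi/\rho$ converges to $e+\bar e$ in the flat frame, and this gives $w=0$ whether or not $T$ is finite.

At a sufficiently late splitting, $\gamma'$ is orthogonal to $\Pi$, and also to $e+\bar e$ by Proposition~\ref{prop:walls}(b). Since $w=0$, it is orthogonal to $\gamma$, which is impossible. We conclude by Corollary~\ref{cor:compact}.
\end{proof}

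\section{Motivation from string theory}

\newpar
In Type IIB string theory on a Calabi--Yau threefold, an integral class $\gamma$ in the middle cohomology is the charge of a particle in four dimensions, and $m$ is the absolute value of its central charge. In a spherically symmetric BPS black hole, the complex structure varies with the distance from the center. It follows our flow line, with $t$ proportional to the inverse radius \cite{FKS,Denef}. At a regular horizon, $\gamma$ is an attractor class, and the entropy is $\pi m^2$ \cite{Moore}. Theorem~\ref{thm:points} thus says that a given compactification has, up to duality, finitely many regular horizons of bounded entropy. In particular, the set of entropies is discrete.

\newpar
Denef \cite{Denef} found that many BPS states are bound states of several centers, and that these correspond to flows that split on walls of marginal stability. The split attractor flow conjecture \cite[\S3.2.2]{DM} asserts that flow trees classify such solutions, and that their number is finite. Our results concern the second assertion only. It is needed in order to write a BPS index as a sum over trees of products of the indices of the leaves \cite{DM,KS,AP}. That sum is finite for the trees in Theorems~\ref{thm:main} and~\ref{thm:curve}, whatever the indices of the leaves may be.

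\end{document}
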